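\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bb}{\mathfrak b}
\newcommand{\LL}{\mathcal L}
\newcommand{\tG}{\widetilde G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\numberwithin{equation}{section}
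\title[A short proof of Ginzburg--Rallis multiplicity one]{A short proof of multiplicity one for unitary similitude Ginzburg--Rallis models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ge, Mukherjee and Zhai showed that the unitary similitude Ginzburg--Rallis
model has multiplicity at most one over local fields of characteristic
zero. We give a shorter proof of their theorem in its full generality. We
read a double coset as the relative position of two marked isotropic
planes, which lets us treat both Hermitian forms together and without a
list of orbit representatives. Over a non-Archimedean field, one lemma on
Gram matrices supplies the symmetries needed on the boundary. Over the
real field, the Casimir equation, used from the left and from the right,
removes the whole boundary except for one small locus.
\end{abstract}
\maketitle
\tableofcontents

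\section{Introduction}

Let $G$ be a reductive group over a local field, $S$ a closed subgroup and
$\eta$ a character of $S$. One says that $(G,S,\eta)$ has multiplicity one
if no irreducible representation of $G$ carries two independent
$(S,\eta)$-equivariant linear forms. This is the local fact behind the
factorization of a global period. For the models that Ginzburg and
Rallis~\cite{GR} attached to the exterior cube $L$-function it is
delicate, since $S$ has both a reductive and a unipotent part and there
are many degenerate double cosets. We show that for the unitary similitude
model these double cosets can be handled with a little Hermitian linear
algebra.

\subsection{Related work}

For $\GL_6$ and its quaternionic form, uniqueness is due to
Nien~\cite{Nien}, Jiang--Sun--Zhu~\cite{JSZ} and Jiang--Li--Xi~\cite{JLX}.
Wan and Zhang~\cite{WZ} computed tempered multiplicities for the unitary
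models over $p$-adic fields, and conjectured uniqueness for all
irreducible representations of the similitude group. Ge~\cite{Ge} treats
five related models over $p$-adic fields.

The theorem proved here is that of Ge, Mukherjee and Zhai~\cite{GMZ}, whose
proof is the only earlier one we know. It goes through the parabolic double
cosets one at a time, five in the quasi-split case and three in the other,
and computes stabilizers and normal forms with explicit matrices.

We keep the general plan of~\cite{GMZ} and~\cite{JSZ}: the
Gelfand--Kazhdan criterion, a reduction of the open cell to an orthogonal
group in three variables, and Shalika's use of the Casimir
operator~\cite{Shalika}. The loci $T\supset C\supset C_0$, the reduction of
$C\setminus C_0$ to a hyperbolic plane, and the final steps on $C_0$ over
$\R$ all have counterparts in~\cite{GMZ}. The use of antilinear isometries
goes back to M\oe glin, Vign\'eras and Waldspurger~\cite{MVW}. What differs
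from~\cite{GMZ} is the treatment of the boundary through marked planes and
Gram matrices, and the pointwise, two-sided use of transversality over
$\R$. No result of~\cite{GMZ} is used.

\subsection{Main results}

Let $E/F$ be a quadratic extension of local fields of characteristic zero,
and put $\Tr=\Tr_{E/F}$. Let $H$ be any invertible Hermitian $2\times2$
matrix and $w_3$ the antidiagonal $3\times3$ permutation matrix. Set
\[
 W=w_3\otimes H,\qquad G=\GU(W)(F),\qquad K=\GU(H)(F),
\]
and denote similitude factors by $\lambda$. Let $P=MU$ be the parabolic
subgroup of $G$ that is upper triangular in $2\times2$ blocks. Put
$D(k)=\diag(k,k,k)$ for $k\in K$, and $S=D(K)U$. Given a nontrivial unitary
character $\psi$ of $F$ and arbitrary characters $\chi_E$ of $E^\times$ and
$\chi_F$ of $F^\times$, define
\[
 \eta(D(k)u)=\chi_E(\det k)\,\chi_F(\lambda(k))\,\psi(\Tr\tr u_{12}),
\]
where $u_{12}$ is the $(1,2)$ block of $u\in U$.

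\begin{theorem}[\cite{GMZ}]\label{thm:main}
Let $\pi$ be an irreducible representation of $G$, smooth if $F$ is
non-Archimedean and Casselman--Wallach if $F=\R$. Then
$\dim\Hom_S(\pi,\eta)\le1$, where functionals are continuous if $F=\R$.
\end{theorem}

In Section~\ref{sec:notation} we reduce to the case where $H$ has entries
in $F$ and $\eta(\bar s)=\eta(s)^{-1}$. Then $\sigma(g)=\bar g^{-1}$ is an
anti-involution of $G$ preserving $S$ and $\eta$. Call a generalized
function $f$ on $G$ \emph{equivariant} if
\[
 f(sgs')=\eta(s)\eta(s')f(g)\qquad(s,s'\in S).
\]

\begin{theorem}\label{thm:dist}
With these normalizations, let $f$ be equivariant. If $F=\R$, assume also
that $f$ is tempered and is an eigenvector of the Casimir operator. Then
$f\circ\sigma=f$.
\end{theorem}

\subsection{Outline of the proof}

Call $f$ \emph{odd} if $f\circ\sigma=-f$. The function $f-f\circ\sigma$ is
odd and inherits the hypotheses of Theorem~\ref{thm:dist}. So we must show
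that an odd $f$ satisfying them is zero.

\paragraph{\textbf{1. Marked planes.}}
A point of $G/S$ is an isotropic plane $A$ with an isomorphism
$A\to A^\perp/A$. A double coset is a $G$-orbit of pairs of such points,
and $\sigma$ corresponds to exchanging the two points by an antilinear map.

\paragraph{\textbf{2. The open cell.}}
Here $f$ becomes a generalized function of two vectors in a ternary
quadratic space, transforming by the determinant of the orthogonal group.
It vanishes by a theorem of Rallis and Przebinda.

\paragraph{\textbf{3. The non-Archimedean boundary.}}
Outside one family $C^\times$, every pair on which the two characters are
compatible is exchanged by an antilinear involution modulo scalars. The
family $C^\times$ reduces to Rallis's theorem for a hyperbolic plane.

\paragraph{\textbf{4. The real boundary.}}
The Casimir equation confines the support to the locus $C_0$ where both
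characters are trivial on the intersection of the two unipotent radicals.
One unipotent stabilizer then confines it to a hypersurface of $C_0$, and
this hypersurface has a conormal vector of nonzero length.

\subsection{Organization of the paper}

Section~\ref{sec:background} collects the general results we quote.
Section~\ref{sec:orbits} contains the open cell and the linear algebra,
which are valid over every $F$. Sections~\ref{sec:padic}
and~\ref{sec:real} finish the two cases.

\section{Notation and background}\label{sec:background}

\subsection{Notation}\label{sec:notation}

Give $V=E^6$ the form $\ip vw=\bar v^tWw$, and fix $\delta\in E^\times$
with $\bar\delta=-\delta$. Gothic letters denote Lie algebras over $F$. For
$z\in\GL_2(E)$ put $L_z=\diag(z,I_2,H^{-1}(\bar z^t)^{-1}H)$. Every element
of $M$ is uniquely of the form $L_zD(k)$.

We make three changes, none of which affects Theorem~\ref{thm:main}. We
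diagonalize $H$ by a change of basis. We conjugate $\eta$ by
$L_{\delta I_2}$, which normalizes $S$. We twist $\pi$ and $\eta$ by the
inverse of $(\chi_E|_{F^\times}\,\chi_F)\circ\lambda$. From now on,
therefore, $H=\diag(h_1,h_2)$ with $h_i\in F^\times$, and for $s=D(k)u$
\[
 \eta(s)=\chi_E\bigl(\det k/\lambda(k)\bigr)\,\psi(\ell(s)),\qquad
 \ell(s)=\Tr(\delta\tr u_{12}).
\]
As $\det k/\lambda(k)$ has norm one, $\eta$ is unitary and
$\eta(\bar s)=\eta(s)^{-1}$. It is trivial on the scalars $F^\times$. We
also write $\ell:\s\to F$ for the differential of the homomorphism
$\ell:S\to F$. The group $S$ is unimodular, since $K$ is reductive and its
center acts trivially on $U$.

Let $\iota(v)=\bar v$ and $\tG=G\sqcup G\iota$. The elements $\theta$ of
$G\iota$ are the antilinear bijections of $V$ with
$\ip{\theta v}{\theta w}=\lambda(\theta)\ip wv$ for some
$\lambda(\theta)\in F^\times$. We call $\theta\in G\iota$ a \emph{flip} if
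$\theta^2$ is a scalar in $F^\times$.

\subsection{Background over a non-Archimedean local field}

Let $L$ be the group of $F$-points of a linear algebraic group acting on a
variety, and let $Y$ be a locally closed $L$-stable set of $F$-points. Let
$\LL$ be an $L$-equivariant line bundle on $Y$, that is, a locally constant
$l$-sheaf of rank one. Write $\mathcal I(Y)$ for the space of $L$-invariant
linear forms on its compactly supported sections. We use the following
standard facts; see \cite[\S\S1.16, 2.23, 2.29, 2.36, 6.9, 6.15]{BZ} and
\cite[\S\S1.4--1.5]{Bernstein}.

\begin{lemma}\label{lem:ptools}
\begin{enumerate}
\item If $Y'\subset Y$ is closed and $L$-stable, the sequence
$0\to\mathcal I(Y')\to\mathcal I(Y)\to\mathcal I(Y\setminus Y')$ is exact.
\item If each $y\in Y$ is fixed by an element of $L$ that acts on $\LL_y$
by a scalar outside $\R_{>0}$, then $\mathcal I(Y)=0$.
\item If $\mathcal I$ vanishes on every fiber of an $L$-invariant
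continuous map from $Y$ to an $l$-space, then $\mathcal I(Y)=0$.
\item Let $Y\to L/L_0$ be continuous and equivariant, with fiber $Y_0$ over
the base point. Then $\mathcal I(Y)$ is isomorphic to the space of linear
forms on the compactly supported sections over $Y_0$ that transform under
$L_0$ by the ratio of the modular characters of $L$ and $L_0$.
\end{enumerate}
\end{lemma}

\subsection{Background over an Archimedean local field}

For $F=\R$, the form $B(Y,Y')=\Ree\tr(YY')$ is nondegenerate on $\g$ and
defines a bi-invariant metric on $G$. The Casimir operator $\Omega$ is the
Laplacian of this metric, so it commutes with inversion and with $\sigma$.

Let $Y$ be a closed submanifold of a manifold $\mathcal M$, and let $f$ be
a generalized function on $\mathcal M$ supported on $Y$. A differential
operator is \emph{tangential} if it is locally a sum of products of smooth
functions and vector fields tangent to $Y$.

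\begin{lemma}[Shalika; {\cite[Lemma~2.2]{JSZ}}]\label{lem:shalika}
Let $\mathcal D$ be a differential operator of positive order whose
principal symbol is nonzero on some conormal vector at each point of $Y$.
If $(\mathcal D+\mathcal D')f=0$ with $\mathcal D'$ tangential, then $f=0$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.4]{JSZ}}]\label{lem:unip}
Let a Lie group $L$ act on $\mathcal M$ preserving $Y$, and let $f$
transform by a character $\chi$ of $L$. Suppose that locally on $Y$ there
is a smooth map $y\mapsto h_y\in L$ such that $h_y$ fixes $y$, acts
unipotently on $T_y\mathcal M/T_yY$, and has $\chi(h_y)\ne1$. Then $f=0$.
\end{lemma}

\subsection{Background common to both settings}

The next result is due to Rallis~\cite{Rallis} for non-Archimedean $F$, and
to Przebinda \cite[Theorem~C.7]{Przebinda} for $F=\R$; see also
\cite[Proposition~1.5]{JSZ}. We need it only for $\dim V_0\le3$. It plays
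the part that the same real result and two results of Prasad~\cite{Prasad}
play in~\cite{GMZ}.

\begin{proposition}\label{prop:det}
Let $V_0$ be a nondegenerate quadratic space over $F$, and let
$n<\dim V_0$. A distribution on $V_0^n$, tempered if $F=\R$, that
transforms under $\OO(V_0)$ by the determinant is zero.
\end{proposition}

We use the Gelfand--Kazhdan criterion in the following form; see
\cite[Theorem~2.21]{JLX} and \cite[Theorem~2.3]{SZ}.

\begin{proposition}\label{prop:GK}
If every $f$ as in Theorem~\ref{thm:dist} is $\sigma$-invariant, then every
$\pi$ as in Theorem~\ref{thm:main} satisfies
$\dim\Hom_S(\pi,\eta)\cdot\dim\Hom_S(\pi^\vee,\eta^{-1})\le1$.
\end{proposition}

The two factors are identified by the argument of \cite[Chapter~4]{MVW}.

\begin{lemma}\label{lem:dual}
If $F^\times$ acts trivially in $\pi$, then $\pi^\vee$ is isomorphic to the
representation $g\mapsto\pi(\bar g)$.
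\end{lemma}

\begin{proof}
By Harish-Chandra \cite{HCreal,HCpadic}, the character of $\pi$ is a
locally integrable function, and it determines $\pi$. So it is enough to
show that $\bar g$ is conjugate to $\lambda(g)g^{-1}$ when $g\in G$ has
distinct eigenvalues. Let $v$ be a cyclic vector for $g$. The commutative
algebra $E[g]$ is stable under the adjoint $a\mapsto a^*$, because
$g^*=\lambda(g)g^{-1}$. Put $\theta(av)=a^*v$ for $a\in E[g]$. Since
$\ip{a^*v}{b^*v}=\ip{bv}{av}$, we have $\theta\in G\iota$. Moreover
$\theta g\theta^{-1}=g^*$, so $\theta\iota\in G$ conjugates $\bar g$ to
$g^*$.
\end{proof}

\section{Orbit decomposition}\label{sec:orbits}

\subsection{Pairs of marked planes}

A \emph{marked plane} is a pair $x=(A,\phi)$, where $A\subset V$ is a
totally isotropic plane and $\phi:A\to A^\perp/A$ is a linear isomorphism.
We use the same letter for a vector of $A^\perp$ and for its class modulo
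$A$. The group $\tG$ acts on the set $X$ of marked planes by
$\gamma x=(\gamma A,\gamma\phi\gamma^{-1})$. Let $o$ be the plane
$Ee_1+Ee_2$ with the marking $e_1\mapsto e_3$, $e_2\mapsto e_4$. It is
fixed by $\iota$, and its stabilizer in $G$ is $S$. The elements $L_z$
permute the markings of this plane transitively, so Witt's theorem gives
$X=G/S$.

The map $g\mapsto(o,go)$ matches $S\times S$-stable subsets of $G$ with
$G$-stable subsets of $X\times X$. It respects open sets, closed sets and
submanifolds, and we use one letter for both subsets. A pair is always
written $(x,x')$, with $x=(A,\phi)$ and $x'=(A',\phi')$. Linear elements of
$\tG$ act diagonally on pairs, and antilinear ones act by
$\theta(x,x')=(\theta x',\theta x)$. A pair is \emph{symmetric} if
$\theta x=x'$ for some flip $\theta$. This flip then fixes the pair.

For $x=go$, conjugation by $g$ transports $\s$, $\uu$, $\eta$ and $\ell$ to
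objects $\s_x$, $\uu_A$, $\eta_x$ and $\ell_x$ that do not depend on $g$.
Thus $\s_x$ consists of the elements of $\g$ that preserve $A$ and commute
with $\phi$. For $a,b\in V$, define $a\wedge b=-b\wedge a\in\g$ by
\[
 (a\wedge b)v=\ip bv\,a-\ip av\,b.
\]
If $a\in A$ and $b\in A^\perp$, then $a\wedge b$ lies in $\uu_A$ and induces
the map $v\mapsto\ip bv\,a$ from $A^\perp/A$ to $A$. Hence
\begin{equation}\label{eq:ell}
 \ell_x(a\wedge b)=\Tr\bigl(\delta\ip b{\phi a}\bigr).
\end{equation}

Put $R=A\cap A'^\perp$ and $R'=A'\cap A^\perp$. Two kinds of elements lie
in $\uu_A\cap\uu_{A'}$, and~\eqref{eq:ell} evaluates both functionals on
them:
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 &\ell_x(a\wedge b)&\ell_{x'}(a\wedge b)\\ \hline
 a\in R,\ b\in R'
 &\Tr(\delta\ip b{\phi a})&\Tr(\delta\ip{\phi'b}a)\\
 a\in A\cap A',\ b\in(A+A')^\perp
 &\Tr(\delta\ip b{\phi a})&\Tr(\delta\ip b{\phi'a})
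\end{array}
\end{equation}
Call a pair \emph{relevant} if $\ell_x=\ell_{x'}$ on all nilpotent elements
of $\s_x\cap\s_{x'}$. The inner products in~\eqref{eq:table} are $E$-linear
in $a$, so a relevant pair satisfies
\begin{align}
 \ip b{\phi a}&=\ip{\phi'b}a&&(a\in R,\ b\in R'),\label{eq:R1}\\
 \ip b{\phi a}&=\ip b{\phi'a}&&(a\in A\cap A',\ b\in(A+A')^\perp).
 \label{eq:R2}
\end{align}

Let $O$ be the open set of pairs with $R=0$. Let $T$ be the set of pairs
with $R\ne0$ and $A\cap A'=0$. On $T$ we have $R=Er$ and $R'=Er'$ for some
nonzero vectors $r,r'$, since $V$ has no totally isotropic subspace of
dimension four. (The set $T$ is empty if $H$ is anisotropic.) Define closed
subsets $C\supset C_0$ of $T$ by
\[
 C:\ \ip{r'}{\phi r}=\ip{\phi'r'}r,\qquad\quad
 C_0:\ \ip{r'}{\phi r}=\ip{\phi'r'}r=0,
\]
and put $C^\times=C\setminus C_0$. All these sets are $\tG$-stable.
By~\eqref{eq:R1}, no pair in $T\setminus C$ is relevant.

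\begin{lemma}\label{lem:trivial}
If $\ell_x$ and $\ell_{x'}$ both vanish on $\uu_A\cap\uu_{A'}$, then
$(x,x')\in O\cup C_0$.
\end{lemma}

\begin{proof}
All the inner products in~\eqref{eq:table} vanish. This settles the case
$A\cap A'=0$. Suppose that $0\ne a\in A\cap A'$. By the second row,
$\phi a$ lifts to $A+A'$, hence to a vector $b\in R'$, and $b\notin A$.
Then $A'=Ea+Eb\subset A^\perp$, so $R=A$. The first row now says that $b$
is orthogonal to $\phi(A)=A^\perp/A$. Thus $b\in A$, a contradiction.
\end{proof}

\subsection{Distributions on the open cell}

\begin{proposition}\label{prop:open}
An odd equivariant $f$, tempered if $F=\R$, vanishes on $O$.
\end{proposition}

\begin{proof}
Put $w_0=w_3\otimes I_2$. As a subset of $G$, the set $O$ is the big cell
$Pw_0P$, and $(u,z,s)\mapsto uL_zw_0s$ is an isomorphism
$U\times\GL_2(E)\times S\to O$. So
$f(uL_zw_0s)=\eta(u)f_0(z)\eta(s)$ for a generalized function $f_0$ on
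$\GL_2(E)$, tempered if $F=\R$. Put $z^\sigma=H^{-1}z^tH$. Then
\[
 D(k)L_zw_0D(k)^{-1}=L_{kzk^{-1}}w_0,\qquad
 \sigma(L_zw_0)=L_{z^\sigma}w_0.
\]
Hence $f_0$ is invariant under conjugation by $K$ and is negated by
$z\mapsto z^\sigma$.

Write $M_2(E)=EI_2\oplus V_0\oplus\delta V_0$, where $V_0$ is the space of
traceless self-adjoint matrices
\[
 v=\begin{pmatrix}a&h_2\bar b\\h_1b&-a\end{pmatrix}\quad(a\in F,\ b\in E),
 \qquad v^2=q(v)I_2,\qquad q(v)=a^2+h_1h_2b\bar b.
\]
If $q(v)\ne0$, then $v\in K$, and conjugation by $v$ acts on $V_0$ as minus
the reflection in $v$. These maps generate $\SO(V_0)$. The map
$z\mapsto z^\sigma$ acts on $V_0$ as the reflection $b\mapsto\bar b$. All
of these maps are $E$-linear, fix $I_2$ and preserve $\det z$. So
$\OO(V_0)$ preserves $\det z$, and $f_0$ transforms under $\OO(V_0)$ by its
determinant character.

For $\varphi\in C_c^\infty(E^\times)$, the product $\varphi(\det z)f_0(z)$
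extends by zero to $M_2(E)=E\times V_0^2$. The extension has the same
equivariance, and is tempered if $F=\R$. Pair it with a test function on
the factor $E$ and apply Proposition~\ref{prop:det} with $n=2$. This shows
that the extension is zero. As $\varphi$ is arbitrary, $f_0=0$.
\end{proof}

\subsection{Intersecting planes}

All the flips needed on the boundary, apart from conjugates of $\iota$,
come from the following observation.

\begin{lemma}\label{lem:gram}
Let $\mu\in F^\times$, and let $(v_i)$ and $(v_i')$ be finite families that
together span $V$. Suppose that for all $i,j$
\[
 \ip{v_i'}{v_j'}=\mu\ip{v_j}{v_i},\qquad\ip{v_i'}{v_j}=\ip{v_j'}{v_i}.
\]
Then there is a flip $\theta$ with $\theta v_i=v_i'$ and
$\theta^2=\lambda(\theta)=\mu$.
\end{lemma}

\begin{proof}
The assignment $v_i\mapsto v_i'$, $v_i'\mapsto\mu v_i$ replaces every inner
product by $\mu$ times its conjugate. The linear relations in a spanning
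family are determined by its Gram matrix. So the assignment extends to an
antilinear map of $V$, which has the stated properties.
\end{proof}

\begin{proposition}\label{prop:meet}
A relevant pair with $A\cap A'\ne0$ is symmetric.
\end{proposition}

\begin{proof}
If $A=A'$, then~\eqref{eq:R2} gives $x=x'$, and a conjugate of $\iota$ is
the required flip. So let $A\cap A'=Ea$. By~\eqref{eq:R2}, lifts of
$\phi a$ and $\phi'a$ differ by an element of $A+A'$. Hence these two
classes have a common lift $b\in A^\perp\cap A'^\perp$.

The Hermitian planes $A^\perp/A$ and $A'^\perp/A'$ are both isometric to
$(E^2,H)$, on which conjugation is an antilinear isometry. By Witt's
theorem there is therefore an antilinear isometry
$j:A^\perp/A\to A'^\perp/A'$ with $jb=b$. Take $p\in A\setminus Ea$, and
define $p'\in A'\setminus Ea$ by $\phi'p'=j\phi p$. Let $u$ and $u'$ be
lifts of $\phi p$ and $\phi'p'$. Then
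\[
 \ip{u'}{u'}=\ip uu,\qquad\ip b{u'}=\ip ub.
\]
We may also assume that
\[
 \ip{p'}u=\ip{u'}p.
\]
Indeed, if $\ip{p'}p\ne0$, we can add a multiple of $p$ to $u$. If
$\ip{p'}p=0$, then $p\in R$ and $p'\in R'$, and the equality
is~\eqref{eq:R1}.

Since $a,p,p'$ are independent, there is a vector $a^*$ orthogonal to $p$
and $p'$ with $\ip{a^*}a=1$. Adding multiples of $a$ to $b,u,u'$, we make
them orthogonal to $a^*$ without changing the equalities above. The
families
\[
 (a,a^*,p,b,u)\quad\text{and}\quad(a,a^*,p',b,u')
\]
together span $V$, because $A^\perp+A'^\perp=a^\perp$. They satisfy the
hypotheses of Lemma~\ref{lem:gram} with $\mu=1$, since the only conditions
that are not automatic are the three equalities above. The resulting flip
sends $A$ to $A'$, $\phi a$ to $\phi'a$, and $\phi p$ to $\phi'p'$. So it
sends $x$ to $x'$.
\end{proof}

\subsection{The quasi-split stratum $T$}

Let $(x,x')\in T$, and choose generators $r$ of $R$ and $r'$ of $R'$. Then
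$r'$ is a nonzero isotropic vector of the plane $A^\perp/A$, and $r$ is one
of $A'^\perp/A'$. Take any $p\in A\setminus R$ and $p'\in A'\setminus R'$.
Take any isotropic classes $u\in A^\perp/A$ and $u'\in A'^\perp/A'$ with
$\ip{r'}u=\ip{u'}r=1$. Since $\ip{p'}p\ne0$, we can lift these classes so
that $u\perp p'$ and $u'\perp p$. Adding a multiple of $r$ to $u$, we also
get $u\perp u'$. Up to order, the only nonzero inner products among
$r,p,u,r',p',u'$ are now
\begin{equation}\label{eq:adapted}
 \ip{r'}u=\ip{u'}r=1,\qquad\ip{p'}p=\zeta\ne0.
\end{equation}
So these vectors form a basis, which we call \emph{adapted}. We can always
take $\zeta=1$, so the pairs $(A,A')$ that occur in $T$ form one $G$-orbit.
By Lemma~\ref{lem:gram}, for all $\mu,c\in F^\times$ there is a flip
$\theta_{\mu,c}$ with
\begin{equation}\label{eq:flip}
 \theta_{\mu,c}:(r,p,u)\mapsto(r',cp',u'),\qquad
 \theta_{\mu,c}^2=\lambda(\theta_{\mu,c})=\mu.
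\end{equation}

\subsubsection{The locus $C_0$}

An isotropic line in a Hermitian plane is its own orthogonal complement. So
on $C_0$ we have $\phi r=\kappa r'$ and $\phi'r'=\kappa'r$ with
$\kappa,\kappa'\in E^\times$. The class
\begin{equation}\label{eq:omega}
 \omega(x,x')=\frac{\kappa\,\ip{p'}p}{\ip{r'}{\phi p}\,\ip{\phi'p'}r}
 \in E^\times/F^\times
\end{equation}
is independent of $r,r',p,p'$ and is $G$-invariant. Let $Z\subset C_0$ be
the locus where $\omega$ is the class of $\delta$.

\begin{proposition}\label{prop:C0}
Let $(x,x')\in C_0$.
\begin{enumerate}
\item If $(x,x')\notin Z$, there is a nilpotent $N\in\s_x\cap\s_{x'}$ with
$\ell_x(N)\ne\ell_{x'}(N)$. For $F=\R$ it can be chosen locally as a smooth
function of the pair.
\item If $(x,x')$ is relevant, it is symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the classes $u,u'$ first, and form an adapted basis with
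$p=\phi^{-1}u$ and $p'=\phi'^{-1}u'$. For $F=\R$ all these choices can be
made smoothly near a given pair. In this basis $\omega=\kappa\zeta$. Put
\[
 N=(wp')\wedge r+\tfrac12(\delta r')\wedge r'\in\uu_{A'},\qquad
 w=\delta/\overline{\kappa\zeta}.
\]
By~\eqref{eq:adapted}, $N$ kills $r,r',p'$, and
\[
 Np=\delta\kappa^{-1}r,\qquad Nu=\delta r',\qquad Nu'=wp'.
\]
So $N$ preserves $A$ and commutes with $\phi$; that is, $N\in\s_x$. The map
$h$ that acts by $1$ on $r,r',p'$ and by $-1$ on $u',u,p$ also lies in
$\s_x$, and $[h,N]=2N$. Hence $\ell_x(N)=0$. On the other
hand,~\eqref{eq:ell} gives
\[
 \ell_{x'}(N)=\Tr(\delta w)=\delta^2\Tr\bigl((\kappa\zeta)^{-1}\bigr),
\]
which is zero only if $\kappa\zeta\in\delta F^\times$. This proves (1).

Suppose that the pair is relevant. Then $\kappa\zeta\in\delta F^\times$.
Exchanging $x$ and $x'$ gives $\kappa'\bar\zeta\in\delta F^\times$ as well.
Hence $\mu=\kappa'/\bar\kappa$ lies in $F^\times$. The flip
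$\theta=\theta_{\mu,1}$ satisfies
$\theta\phi r=\bar\kappa\mu r=\phi'\theta r$ and
$\theta\phi p=u'=\phi'\theta p$. So $\theta x=x'$.
\end{proof}

\subsubsection{The locus $C^\times$}

\begin{lemma}\label{lem:Cx}
There are a continuous $\tG$-invariant function $\zeta:C^\times\to E^\times$
and a continuous $\tG$-equivariant map $\rho:C^\times\to C^\times$ with the
following properties.
\begin{enumerate}
\item The map $\rho$ retracts each level set of $\zeta$ onto a single
orbit.
\item The fiber of $\rho$ over a point $(x_0,x_0')$ of its image is
homeomorphic to $F^2$ by $(\alpha,\beta)\mapsto(n_\alpha x_0,n'_\beta x_0')$,
where $n_\alpha$ and $n'_\beta$ are one-parameter subgroups of $G$.
\item For each $\mu\in F^\times$ there is a flip $\theta$ with
$\theta x_0=x_0'$ and $\theta n_\alpha\theta^{-1}=n'_{\mu\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=\phi^{-1}r'$ and $p'=\phi'^{-1}r$. On $C^\times$ we have $p\notin R$
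and $p'\notin R'$. Define $\zeta=\ip{p'}p/\ip r{\phi'r'}$. Let $\rho$ keep
$A$, $A'$, $\phi p$ and $\phi'p'$, and replace $\phi r$ and $\phi'r'$ by
\[
 \phi r-\frac{\ip{\phi r}{\phi r}}{2\ip{\phi r}{r'}}\,r',\qquad
 \phi'r'-\frac{\ip{\phi'r'}{\phi'r'}}{2\ip{\phi'r'}r}\,r.
\]
Neither $\zeta$ nor $\rho$ depends on the scaling of $r$ and $r'$. The
formulas, together with the equation defining $C$, show that $\zeta$ is
invariant and $\rho$ is equivariant.

Scale $r$ so that $\ip{r'}{\phi r}=\ip{\phi'r'}r=1$. The two classes
displayed above are isotropic; call them $u$ and $u'$. We obtain an adapted
basis, with the same $\zeta$, in which
\[
 \phi r=u+\alpha r',\quad\phi p=r',\qquad
 \phi'r'=u'+\beta r,\quad\phi'p'=r\qquad(\alpha,\beta\in F).
\]
Conversely, every $(\alpha,\beta)\in F^2$ defines in this way a pair in
$C^\times$, and $\rho$ replaces $(\alpha,\beta)$ by $(0,0)$. Adapted bases
with the same $\zeta$ have the same Gram matrix, which proves (1).

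Put $n_\alpha=1-\alpha\,p\wedge u'$ and $n'_\beta=1-\beta\,p'\wedge u$.
Then $n_\alpha$ fixes $p$, sends $r$ to $r-\alpha p$, and is trivial on
$A^\perp/A$. The same holds for $n'_\beta$ with primes. This gives (2).

Finally let $\theta=\theta_{\mu,\mu}$ as in~\eqref{eq:flip}. It sends
$r,p,u,r',u'$ to $r',\mu p',u',\mu r,\mu u$. Hence $\theta x_0=x_0'$, and
\[
 \theta(p\wedge u')\theta^{-1}=\mu^{-1}\,\theta p\wedge\theta u'
 =\mu\,p'\wedge u.\qedhere
\]
\end{proof}

\section{Multiplicity one over a non-Archimedean local field}
\label{sec:padic}

\subsection{A line bundle on pairs}

Let $\LL$ be the line bundle on $X\times X$ whose sections are the locally
constant functions $\Phi$ on $G\times G$ with
$\Phi(gs,g's')=\eta(s)\eta(s')^{-1}\Phi(g,g')$. We make it
$\tG$-equivariant by
\[
 (\gamma\Phi)(g,g')=\Phi(\gamma^{-1}g,\gamma^{-1}g'),\qquad
 (\theta\Phi)(g,g')=-\Phi(\theta^{-1}g'\iota,\theta^{-1}g\iota)
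\]
for $\gamma\in G$ and $\theta\in G\iota$. We use the notation $\mathcal I$
of Lemma~\ref{lem:ptools} with $L=\tG$. An odd equivariant $f$ defines an
element of $\mathcal I(X\times X)$, namely
\[
 \Lambda_f(\Phi)=\int_{X\times X}\Phi(g,g')\,f(g^{-1}g')\,dg\,dg',
\]
and $\Lambda_f$ determines $f$. Here oddness is exactly invariance under
$\iota$, because $\bar g'^{-1}\bar g=\sigma(g^{-1}g')$.

An element $\gamma\in G$ fixing $(x,x')$ acts on the fiber of $\LL$ there
by $\eta_x(\gamma)^{-1}\eta_{x'}(\gamma)$. If the pair is not relevant,
this scalar has absolute value one and differs from $1$ for a suitable
unipotent $\gamma$. A flip $\theta$ fixing $(x,x')$ acts on the fiber by
$-1$. Indeed, if $go=x$ and $g'=\theta g\iota$, then $g'o=x'$ and
\[
 (\theta\Phi)(g,g')=-\Phi(g,\theta^{-2}g')=-\Phi(g,g').
\]

\subsection{Vanishing on $C^\times$}

\begin{proposition}\label{prop:Cx}
$\mathcal I(C^\times)=0$.
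\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ptools}(3) we may restrict to a level set of $\zeta$. Now
apply Lemma~\ref{lem:ptools}(4) to the map $\rho$ of Lemma~\ref{lem:Cx}. An
invariant form becomes a linear form $\Lambda$ on the sections over a fiber
$\rho^{-1}(x_0,x_0')$. It transforms under the stabilizer of $(x_0,x_0')$
by a positive character that is trivial on the center $F^\times$. Such a
character is trivial on flips, so $\Lambda$ is invariant under the flips
$\theta$ of Lemma~\ref{lem:Cx}(3).

Choose $g,g'$ with $go=x_0$ and $g'o=x_0'$. Identify sections over the
fiber with functions on $F^2$ by
$\Phi^\flat(\alpha,\beta)=\Phi(n_\alpha g,n'_\beta g')$. We can write
$(\theta^{-1}g'\iota,\theta^{-1}g\iota)=(gs,g's')$ with $s,s'\in S$. Since
$\theta$ acts by $-1$ at $(x_0,x_0')$, we have $\eta(s)=\eta(s')$.
Therefore
\[
 (\theta\Phi)^\flat(\alpha,\beta)
 =-\Phi(n_{\beta/\mu}\,gs,\ n'_{\mu\alpha}\,g's')
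 =-\Phi^\flat(\beta/\mu,\mu\alpha).
\]
Thus $\Lambda$ is a distribution on $F^2$ that is negated by every
reflection of the quadratic form $\alpha\beta$. It is zero by
Proposition~\ref{prop:det} with $n=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist} for non-Archimedean $F$}

Let $f$ be odd and equivariant. By Proposition~\ref{prop:open}, $\Lambda_f$
is supported on the complement of $O$. This complement has a closed
$\tG$-stable filtration with successive differences
\[
 T\setminus C,\qquad C^\times,\qquad C_0\cup\{A\cap A'\ne0\}.
\]
No pair in the first set is relevant. Every relevant pair in the third set
is symmetric, by Propositions~\ref{prop:meet} and~\ref{prop:C0}. So
$\mathcal I$ vanishes on these two sets by Lemma~\ref{lem:ptools}(2). It
vanishes on the second by Proposition~\ref{prop:Cx}.
Lemma~\ref{lem:ptools}(1) gives $\Lambda_f=0$, and so $f=0$.\qed

\subsection{The multiplicity bound}\label{sec:bound}

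This deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:dist} is
valid for every $F$. We may assume that $\Hom_S(\pi,\eta)\ne0$, so that
$F^\times$ acts trivially in $\pi$. Since $\eta(\bar s)=\eta(s)^{-1}$,
Lemma~\ref{lem:dual} gives
$\Hom_S(\pi^\vee,\eta^{-1})\simeq\Hom_S(\pi,\eta)$.
Proposition~\ref{prop:GK} then shows that this space has dimension one.\qed

\section{Multiplicity one over an Archimedean local field}\label{sec:real}

Let $F=\R$. Throughout this section $f$ is equivariant and $\Omega f=cf$
for some $c\in\C$.

\subsection{The Casimir operator}

\begin{lemma}\label{lem:casimir}
Let $\Sigma\ne O$ be a $P$-double coset, closed in an open set
$\mathcal M\subset G$. If $f|_{\mathcal M}$ is supported on $\Sigma$, then
it is supported on $\Sigma\cap C_0$.
\end{lemma}

\begin{proof}
Let $(N_j)$ be a basis of $\uu$, homogeneous for the block grading, and let
$(N_j^-)$ be the $B$-dual basis of the opposite nilradical. In the
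enveloping algebra we have $\Omega=2\sum_jN_j^-N_j+\Omega'$, where
$\Omega'$ lies in the enveloping algebra of $\mathfrak m$. Regard these
elements as left-invariant differential operators. Equivariance gives
$N_jf=\psi'(0)\ell(N_j)f$. Hence
\[
 \bigl(2\psi'(0)\,Y+\Omega'-c\bigr)f=0,\qquad Y=\sum_j\ell(N_j)N_j^-.
\]
The operator $\Omega'-c$ is tangential to $\Sigma$, and $B(Y,\cdot)=\ell$
on $\uu$.

At $g\in\Sigma$, the tangent space of $\Sigma$ is
$g(\mathfrak p+\Ad(g^{-1})\mathfrak p)$. Its orthogonal complement is
$g(\uu\cap\Ad(g^{-1})\uu)$. So the vector field $Y$ is transverse to
$\Sigma$ at $g$ exactly when $\ell$ is nonzero on $\uu\cap\Ad(g^{-1})\uu$.
For $(x,x')=(o,go)$, this says that $\ell_{x'}$ is nonzero on
$\uu_A\cap\uu_{A'}$. By Lemma~\ref{lem:shalika}, $f$ vanishes near every
such point.

The same argument applies to $g\mapsto f(g^{-1})$, with $\eta^{-1}$ in
place of $\eta$, and this exchanges $x$ and $x'$. So on the support of
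$f|_{\mathcal M}$, both $\ell_x$ and $\ell_{x'}$ vanish on
$\uu_A\cap\uu_{A'}$. Lemma~\ref{lem:trivial} finishes the proof.
\end{proof}

\subsection{The quasi-split boundary}

The set $T$ is a single $P$-double coset. For fixed $(A,A')$, the locus
$C_0$ is given by one linear equation on $\phi$ and one on $\phi'$. Hence
$C_0$ is a closed submanifold of $T$.

\begin{lemma}\label{lem:normal}
The set $Z$ is a closed submanifold of $C_0$. At each of its points it has
a normal vector in $G$ of nonzero length.
\end{lemma}

\begin{proof}
Let $g\in C_0$ and $(x,x')=(o,go)$. Consider the Borel subgroup of $G$ that
stabilizes the flag $R\subset A\subset A+R'$. Let $\bb$ be its Lie algebra
and $\mathfrak n=\bb^\perp$ the nilradical. Suppose that an element $b$ of
this subgroup acts on the three steps of the flag by $b_1,b_2,b_3$. The
pair $(bx,x')$ corresponds to $b^{-1}g$. It lies in $C_0$ and has the same
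planes $A,A'$. Passing to it multiplies $\kappa$ by $b_3/b_1$, and
$\ip{r'}{\phi p}$ by $\lambda(b)/(\bar b_3b_2)$. So~\eqref{eq:omega} gives
\begin{equation}\label{eq:root}
 \omega(bx,x')=(b_2/b_1)\,\omega(x,x')\quad\text{in }\C^\times/\R^\times.
\end{equation}
In particular $\omega$ is a submersion, and its fiber $Z$ is a closed
submanifold.

Now let $g\in Z$. In an adapted basis, let $Q\in\bb$ act by $i$ on $r,u'$,
by $-i$ on $p,p'$, and by $0$ on $r',u$. If $Y\in\bb$ acts by $Y_1$ on $R$
and by $Y_2$ on $A/R$, then $B(Q,Y)=2\Imm(Y_2-Y_1)$. By~\eqref{eq:root},
the linear form $Yg\mapsto B(Q,Y)$ on $\bb g$ vanishes on $\bb g\cap T_gZ$.
It therefore extends to a linear form on $T_gG$ that vanishes on $T_gZ$.
This extension is given by a normal vector $Q'g$ with
$Q'\in Q+\mathfrak n$, and $B(Q',Q')=B(Q,Q)=-4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist} over \texorpdfstring{$\R$}{R}}

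Let $f$ be odd and tempered, and suppose that $f\ne0$. Among the finitely
many $P$-double cosets that meet the support of $f$, let $\Sigma$ have the
largest dimension. The boundary of a double coset consists of double cosets
of smaller dimension. So $\Sigma$ is closed in a $P\times P$-stable open
set $\mathcal M$ such that $f|_{\mathcal M}$ is nonzero and supported on
$\Sigma$. By Proposition~\ref{prop:open}, $\Sigma\ne O$. By
Lemma~\ref{lem:casimir}, $\Sigma=T$ and $f|_{\mathcal M}$ is supported on
$C_0$.

Let $S\times S$ act by $(s,s')g=sgs'^{-1}$. Then $f$ transforms by the
character $\eta(s)\eta(s')^{-1}$. For $g$ near a given point of
$C_0\setminus Z$, let $N$ be the element that Proposition~\ref{prop:C0}(1)
attaches to $(o,go)$. The element
\[
 h_g=\bigl(\exp(tN),\ g^{-1}\exp(tN)g\bigr)\in S\times S
\]
depends smoothly on $g$, fixes $g$, and acts unipotently on $T_gG$. Its
character is $\psi\bigl(t(\ell_x(N)-\ell_{x'}(N))\bigr)$, which differs
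from $1$ for a fixed small $t\ne0$. By Lemma~\ref{lem:unip}, applied on
$\mathcal M\setminus Z$, the restriction $f|_{\mathcal M}$ is supported on
$Z$.

By Lemma~\ref{lem:normal}, the principal symbol of $\Omega-c$ is nonzero on
a conormal vector at each point of $Z$. Lemma~\ref{lem:shalika} gives
$f|_{\mathcal M}=0$, a contradiction. This proves Theorem~\ref{thm:dist}
over $\R$, and Theorem~\ref{thm:main} follows by
Section~\ref{sec:bound}.\qed

\end{document}
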